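# Optimal amount of imitation in the Minority Game model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Minority Game in which players on a chain may copy a richer neighbor for a fee. Simulations showed that the attendance fluctuations are smallest at an intermediate imitation probability $p$. We prove this for random public information and small fees, deep in the crowded phase, and we locate the optimum: for $N$ players with memory $M$, $1-p$ is of order $2^M/N$. Weak imitation lowers the fluctuations by a square-root law. Optimal imitation lowers them by a factor bounded away from both one and infinity. We also obtain the local social tension in closed form, to leading order in the fee. Just beyond the optimum, tension and fluctuations are inversely proportional, up to constants.

## I. Introduction

Statistical physics has supplied several simple models of people competing for a scarce resource. One of the best studied is the Minority Game (MG) of Challet and Zhang [1]. Each of $N$ players picks one of two sides in response to a public signal with $P=2^M$ values, and the smaller side wins.

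The behavior is governed by $\alpha=P/N$, with a phase transition at $\alpha_c\simeq0.34$ [2,3]. In the crowded phase, at small $\alpha$, the players overreact on every second occurrence of a signal, and the fluctuations are of order $N^2/P$ [2,4]. Generating functionals give effective dynamical equations [5,6], but their stationary solutions mainly concern the ergodic phase.

Slanina [7,8] allowed a fraction $p$ of the players to imitate a richer neighbor. His simulations showed an optimal $p$ that decreases with $M$, scale factors that diverge as $p\to1$, and a conflict between efficiency and social tension. He attributed the benefit to the merging of players into groups. Other imitation networks were simulated in [9,10]. The MG with prescribed unequal weights was solved by replicas in its ergodic phase [11,12], which does not allow a comparison with the crowded game without imitation. To our knowledge, neither the existence nor the position of the optimum has been derived.

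The aim of this work is to prove both. We keep the sign payoff, the deterministic choice of strategy and the wealth-dependent imitation of [7,8]. We assume neither replica symmetry nor ergodicity.

Two choices delimit the result. First, the signal is drawn at random, as proposed by Cavagna [13] and as is usual in analytic work, whereas [7,8] use the true history. Second, winners receive one point and losers none, as in [8]. The $\pm1$ payoffs written in [7] give the same game when the fee is zero.

## II. Minority Game on a chain of imitators

An odd number $N$ of players sit on an open chain. Player $j$ has two tables $a_{j,1},a_{j,2}\in\{\pm1\}^P$ with independent uniform entries. The signals $\mu(t)$ are independent and uniform.

Let $A^\mu(t)$ be the sum of the actions that would be taken at time $t$ if the signal were $\mu$, and let $\chi^\mu=\operatorname{sign}A^\mu$. The scores are
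$$U_{j,s}=-a_{j,s}\cdot y,\qquad y(t+1)=y(t)+\chi^{\mu(t)}e_{\mu(t)},\qquad y(0)=0, \tag{1}$$
where $e_\mu$ are the basis vectors of $\mathbb R^P$.

Each player $j\ge2$ independently gets the label $\tilde l_j=1$ with probability $p<1$, and the label $0$ with probability $q=1-p$. We set $\tilde l_1=0$. If $\tilde l_j=1$ and the wealths satisfy $W_{j-1}>W_j$, then $l_j=1$ and player $j$ copies player $j-1$. Otherwise $l_j=0$ and she is a *leader*: she uses her table with the higher score, or the first table in a tie.

Wealth starts at zero and changes by
$$\Delta W_j=(1-\varepsilon l_j)\bigl(\varepsilon l_{j+1}\Delta W_{j+1}+\mathbf 1\{j\text{ wins}\}\bigr), \tag{2}$$
where $0\le\varepsilon\le\frac12$ is the fee and $l_{N+1}=0$.

We write $\langle\cdot\rangle$ for a time average and $|\cdot|$ for the Euclidean norm. The fluctuations are $\sigma^2=\langle(A^{\mu(t)})^2\rangle$, four times those of [7]. By the strong law for martingales,
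$$V:=P\sigma^2/N^2=\langle|A|^2\rangle/N^2. \tag{3}$$

Time tends to infinity first. Then $N\to\infty$ with $P/N\to\alpha$, at fixed $p$ and $\varepsilon$. A bound on a long-time quantity means that, with probability tending to one (w.h.p.), all its limit points obey the bound up to $o(1)$. The letters $c,C$ denote positive absolute constants.

Cutting the chain before every label $0$ gives $n$ *blocks*, with geometric lengths $w_i$. Put $S=\sum_iw_i^2$. The relevant parameter will be
$$\delta^2=\alpha\,\frac{1+p}{1-p}.$$
The law of large numbers gives
$$\frac nN\to q,\qquad \frac{PS}{N^2}\to\delta^2,\qquad \frac{P\sum_iw_i^4}{S^2}\le C\delta^2\quad\text{w.h.p.} \tag{4}$$

A *group* consists of a leader and the players who follow her. We first show that groups and blocks nearly coincide.

**Lemma 1.** *A player who starts imitating never stops. There is a time $T=T_N$ at which, w.h.p., at most $(16\varepsilon p+o(1))N$ players with label $1$ are still leaders. The blocks containing them satisfy $\sum w_i^2\le(C\varepsilon/q^2+o(1))N$.*

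*Proof.* A group wins or loses together. On a win, the $r$-th follower from its right end receives $J_r=(1-\varepsilon)(1+\varepsilon J_{r-1})$, with $J_0=0$. This sequence increases and is at most $1$. The leader receives between $1$ and $1+\varepsilon$. Hence no follower ever gains on her left neighbor.

Fix $T$. W.h.p. the first $T$ signals are distinct. Prescribe any of the $2^T$ sequences of outcomes. The blocks then evolve independently, and the leaders' wins are independent fair coins, because each round reads unused table entries.

Consider this coin model, continued indefinitely, and a player $j$ with label $1$. Until she imitates, the gap $G=W_j-W_{j-1}$ is nonnegative. It changes by $h\beta-h'\beta'$, where $\beta,\beta'$ are independent fair bits, $h\in[1,1+\varepsilon]$ and $h'\in\{1-\varepsilon,1\}$. For $0<\theta\le1$ with $\theta\ge16\varepsilon$, conditionally on the past,
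$$\mathbb Ee^{-\theta\Delta G}=e^{-\theta(h-h')/2}\cosh\tfrac{\theta h}2\cosh\tfrac{\theta h'}2\ge e^{-\theta\varepsilon+\theta^2/16}\ge1.$$

Thus $e^{-\theta G}$, stopped when $G<0$, is a submartingale bounded by $e^\theta$, and it converges. If $j$ never imitates, the limit is zero, since $G$ makes infinitely many jumps of size at least $1$. She therefore imitates eventually with probability at least $e^{-\theta}$. So she fails to do so with probability at most $16\varepsilon$, a bound that is trivial for $\varepsilon>1/16$.

A block of length $w$ contains such a player with probability at most $16\varepsilon w$, and $q\,\mathbb Ew^3\le6/q^2$. Apply the law of large numbers over blocks to each of the $2^T$ outcome sequences, one of which is the true one. Finally let $T$ grow slowly enough with $N$. ∎

Let $\omega_i$ and $\xi_i$ be the half-sum and half-difference of the two tables of the first player in block $i$, as in [3]. If every block were a single group, $A$ would equal
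$$A_0(y)=\sum_{i=1}^nw_i\bigl[\omega_i-\xi_i\operatorname{sgn}(\xi_i\cdot y)\bigr],\qquad \operatorname{sgn}0:=-1.$$
We call the fee *small* if
$$\varepsilon\ln(e/\varepsilon)\le c_0\alpha, \tag{5}$$
where $c_0\le1$ is an absolute constant chosen below. This includes $\varepsilon=0$.

**Lemma 2.** *For a small fee, w.h.p. the remainder $R=A-A_0(y)$ satisfies, at all times $t\ge T$,*
$$|R|^2/N^2\le C(\varepsilon/q)\delta^2+o(1)\le C\delta^4. \tag{6}$$

*Proof.* With probability at least $1-2e^{-x^2}$, the singular values of a $P\times r$ matrix of independent signs lie within $C(\sqrt r+x)$ of $\sqrt P$ [14, Theorem 4.6.1]. By a union bound, w.h.p., for every $r$ and every choice of $r$ of the $2N$ tables, the singular values lie in
$$\sqrt P\pm C\sqrt{r\ln(2eN/r)}. \tag{7}$$

Only the exceptional blocks of Lemma 1 contribute to $R$. For a unit vector $\hat e$, block $i$ contributes at most $2w_i\max|a_{j,s}\cdot\hat e|$ to $R\cdot\hat e$, the maximum being over its tables. Apply the Cauchy–Schwarz inequality, and then (7) to the maximizing tables. With (5) this gives $|R|^2\le C(\varepsilon/q^2+o(1))NP$. Finally, $\varepsilon/q\le\alpha/q\le\delta^2$. ∎

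## III. Optimal imitation and local social tensions

**Theorem 1.** *There are absolute constants $c_0,\delta_0>0$ such that the following holds for every small fee.*

*(a) If $\delta\le\delta_0$, then*
$$\frac1\pi-\delta\le V\le\frac1\pi-\frac{\delta}{100}. \tag{8}$$

*(b) For all $\alpha$ and $p$,*
$$V\ge c\Bigl(1+\frac{\alpha}{q+\varepsilon}\Bigr). \tag{9}$$
*If $q\ge\varepsilon$, then $V\le C(1+\alpha/q)$. If in addition $\delta\ge1$, then $V=\delta^2\bigl[1+O(\delta^{-1}+\sqrt{\varepsilon/q})\bigr]$.*

**Corollary (the optimum).** *There are absolute constants $\alpha_0,\gamma,c_1,C_1>0$ with the following property. For $\alpha\le\alpha_0$ and a small fee, some $p$ gives $V\le1/\pi-2\gamma$. Every $p$ outside the window*
$$c_1\,\frac{2^M}N\le1-p\le C_1\,\frac{2^M}N, \tag{10}$$
*and in particular $p=0$, gives $V\ge1/\pi-\gamma$. No $p$ improves on $p=0$ by more than an absolute factor.*

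*Proof.* Put $\gamma=\delta_0/200$, $C_1=2/\gamma^2$ and $\alpha_0=\gamma^2/4$. The value of $p$ with $\delta=\delta_0$ gives the first claim. If $q>C_1\alpha$, then $\delta<\gamma$ and (8) applies. If $q<c_1\alpha$, then (9) gives $V\ge1$, once $c_1$ and $c_0$ are small enough. Lastly, $V\ge c$ for all $p$, while $V\le1/\pi$ at $p=0$. ∎

The optimal number of leaders is therefore of order $2^M$, whatever the size of the population. The window (10) moves to smaller $p$ as $M$ grows, as the optimum does in the simulations.

For $\varepsilon=0$, the theorem also shows that both ends of the curve of $\sigma^2/N$ against $\alpha$ collapse under the rescaling of [7], with scale factors $s_M=s_\sigma=(1+p)/(1-p)$. The infimum of that curve is of order $(1-p)^{-1}$.

The difficult part of the theorem is the upper bound in (8), which says that the noise created by large groups lowers the fluctuations. The state $y(t)$ depends on the tables in an uncontrolled way, so we need estimates that hold for all states at once. Below, $\mathbb E$ averages over the tables at fixed labels and fixed $y$, and $g$ is a standard Gaussian variable. We consider only times $t\ge T$.

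### A. Bounds valid for all states

The vector $A_0(y)$ is one of the $2^n$ vectors obtained by choosing a table for the first player of each block. For a fixed choice, the coordinates of $A_0/\sqrt S$ are independent and sub-Gaussian, and they converge in law to $g$. The moment generating function of their square tends to $(1-2\theta)^{-1/2}$ for $\theta<\frac12$.

Chernoff's inequality and a union bound show that, w.h.p., the ratio $\rho=|A_0|^2/(PS)$ satisfies, for all choices,
$$\rho-1-\ln\rho\le(2\ln2)\,n/P+o(1)\le3/\delta^2. \tag{11}$$
In particular $|A_0|\le C(1+\delta)N$. From here through the proof of (a), $\delta$ is small.

By the symmetry $\xi\to-\xi$, ties do not contribute to the mean of $A_0$. Thus
$$A_0=-Nk+Z,\qquad k(y)=\mathbb E\,\xi\operatorname{sign}(\xi\cdot y),\qquad \mathbb EZ=0,$$
with $\operatorname{sign}0=0$. We have $k_\mu=0$ if $y_\mu=0$. Otherwise, with $\zeta=\sum_{\nu\ne\mu}\xi^\nu y_\nu$,
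$$c\,\frac{|y_\mu|}{|y|}\le\tfrac12\Pr(|\zeta|<|y_\mu|)\le k_\mu\operatorname{sign}y_\mu\le\tfrac12\Pr(|\zeta|\le|y_\mu|). \tag{12}$$

For the first inequality, write $2\zeta$ as the difference of two independent copies of a centered variable of variance at most $|y|^2$. Three quarters of its mass is covered by at most $3|y|/|y_\mu|$ half-open intervals of length $2|y_\mu|$. By Cauchy–Schwarz, the two copies fall in the same interval with probability at least $3|y_\mu|/(16|y|)$.

We also use the convex function
$$F(y)=\sum_iw_i\bigl(|\xi_i\cdot y|-\omega_i\cdot y\bigr),$$
of which $-A_0(y)$ is a subgradient. W.h.p.,
$$|Z(y)|\le C\delta N\quad\text{for all }y\in\mathbb Z^P\text{ with }|y|^2\le2P, \tag{13}$$
$$|F(y)-\mathbb EF(y)|\le C\delta N|y|\quad\text{for all }y\in\mathbb R^P. \tag{14}$$

For (13), each unit projection of $Z(y)$ is sub-Gaussian with norm at most $C\sqrt S$. Take a union bound over the $e^{CP}$ lattice points and a $\frac12$-net of the sphere. For (14), the increments of $F-\mathbb EF$ have sub-Gaussian norm at most $C\sqrt S|y-y'|$. Dudley's tail bound [14, Theorem 8.1.6] then bounds its supremum on the unit ball by $C\sqrt{PS}$, with probability at least $1-2e^{-P}$.

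### B. Confinement of the scores

Write $y=u+v$, where $v$ retains the coordinates with $|y_\mu|\ge2$, and put $\eta=|v|^2/P$. We show that
$$\langle\eta\rangle\le C\delta^2,\qquad |y(t)|=o(t). \tag{15}$$

Let $y^+$ retain the coordinates that are pushed outward, those with $y_\mu\chi^\mu>0$. On them, (12) gives $|Z_\mu+R_\mu|\ge cN|y_\mu|/|y|$. If $|y|^2\le2P$, then (6) and (13) give $|y^+|^2\le C\delta^2P$.

For larger $y$, convexity gives
$$F(y-y^+)\ge F(y)+y^+\cdot A_0\ge F(y)-|R||y|.$$
Integrating (12) along the segment from $y-y^+$ to $y$ gives
$$\mathbb EF(y)-\mathbb EF(y-y^+)\ge cN|y^+|^2/|y|.$$
So $|y^+|^2\le C\delta|y|^2$ by (14), and here $|y|^2\le2|v|^2$. In both cases,
$$|y^+|^2\le C\delta^2P+C\delta|v|^2. \tag{16}$$

For any function $L$, let
$$\mathcal DL=\sum_\mu\bigl[L(y+\chi^\mu e_\mu)-L(y)\bigr],$$
which is $P$ times its expected change in one round. Take $L=\sum_\mu\sum_{r=2}^{|y_\mu|}r^2\ge0$. Then
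$$\mathcal DL\le-|v|^2+5|y^+|^2\le P(-\eta/2+C\delta^2). \tag{17}$$

To sum this over time, put $\Lambda_t=\sum_{t'\le t}(1+|y(t')|^2)$. Since $y$ makes unit steps, $|y(t)|^3\le C\Lambda_t$. The squared martingale increments of $L$ are therefore at most $C(\Lambda_t-\Lambda_{t-1})\Lambda_t^{2/3}$, which is summable after division by $\Lambda_t^2$. Hence the martingale part is almost surely $o(\Lambda_t)$.

Because $|y|^2\le P(1+\eta)$, summing (17) gives the first claim in (15), and also $\Lambda_t=O(t)$ at fixed $N$. The second claim follows.

### C. Expansion of the fluctuations

Let $B$ be the set of odd coordinates of $y$, and $D$ the set of zero coordinates. Call $y$ *regular* if $\bigl||B|-P/2\bigr|\le P^{2/3}$ and $\eta\le\kappa$. The small absolute constant $\kappa$ is fixed in part E. Put
$$x_i=2\xi_i\cdot y/\sqrt P,\qquad z_i=2\omega_i\cdot y/\sqrt P.$$

For regular $y$ and any fixed Lipschitz function $h$,
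$$\mathbb Eh(x_i)=\mathbb Eh(g)+O(\eta)+o(1). \tag{18}$$
Indeed, the contribution of $u$ to $x_i$ is asymptotically Gaussian with variance $1+O(\eta)+o(1)$. The contribution of $v$ is independent of it and centered, with variance $2\eta$. The Gaussian smoothing of $h$ has a bounded second derivative, so Taylor's formula gives (18).

By symmetry, $k_\mu/y_\mu$ is constant on the support of $u$. On the support of $v$, (12) gives $|k_\mu|\le C|y_\mu|/\sqrt P$, because the atoms of $\xi\cdot u$ have mass at most $C/\sqrt P$. Since $y\cdot k=\frac12\sqrt P\,\mathbb E|x_i|$, (18) identifies the constant as $\sqrt{2/(\pi P)}\,[1+O(\eta)+o(1)]$. Therefore
$$|k|^2=\frac1\pi+O(\eta)+o(1),\qquad \Bigl|k-\sqrt{\tfrac2{\pi P}}\,y\Bigr|\le C\sqrt\eta+o(1).$$

Expanding $|{-Nk}+Z+R|^2$ with (6) and (13), we obtain, for regular $y$,
$$\frac{|A|^2}{N^2}=\frac1\pi-\sqrt{\frac2\pi}\,\delta\,\Gamma+O(\eta+\delta^2), \tag{19}$$
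where
$$\Gamma=\frac{2\,y\cdot Z}{P\sqrt S}=\frac1{\sqrt{PS}}\sum_iw_i\bigl(z_i-|x_i|+\mathbb E|x_i|\bigr).$$

We must show that $\Gamma$ is positive on average, although it need not be positive in every state. We do so by adding a quantity whose time average vanishes.

### D. A correction with zero time average

Let $m(x)=\int_0^\infty e^{-xr-r^2/2}dr$ be the Mills ratio. For $x\ge0$, all its derivatives are bounded, $m'=xm-1$ and $xm\le1$. The function $f(x)=|x|+m(|x|)$ has a bounded Lipschitz second derivative, and
$$f'(x)=x\,m(|x|),\qquad xf'(x)-f''(x)=|x|-m(|x|). \tag{20}$$

We need three Gaussian averages:
$$\mathbb E\,m(|g|)=\mathbb E|g|,\qquad \mathbb Ef'(g)^2+\mathbb E\,m(|g|)^2=1,\qquad \mathbb E|f'(g)|=\tfrac12. \tag{21}$$
The first two follow by integrating the second identity in (20) by parts against $1$ and against $f$. The third average equals $2\int_0^\infty x\Pr(g>x)\,dx$.

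Define
$$\Psi=\frac1{\sqrt{PS}}\sum_iw_i\bigl[z_i-f(x_i)\bigr],\qquad Y=\sum_iw_i\bigl[\omega_i-\xi_if'(x_i)\bigr].$$
The function $\Psi$ is Lipschitz in $y$. So (15) and the strong law for martingales give $\langle\mathcal D\Psi\rangle=0$.

W.h.p. $|\xi_i|^2=(1+o(1))P/2$ for all $i$. Taylor's formula then gives, uniformly in $y$,
$$\mathcal D\Psi=\frac{2\,\chi\cdot Y}{P\sqrt S}-\frac1{\sqrt{PS}}\sum_iw_if''(x_i)+o(1). \tag{22}$$
Since $|f'|\le1$, the vector $Y$ is a convex combination of the vectors in (11). Thus $|Y|\le CN$, and $|\mathcal D\Psi|\le C/\delta$ in every state.

Now let $y$ be regular. Write $\chi=-y+\chi_D+d$, where $\chi_D$ is the restriction of $\chi$ to $D$. The vector $d$ lives on the supports of $v$ and $y^+$, and $|d_\mu|\le2|y_\mu|$. By (16), the sum of $y_\mu^2$ over these coordinates is at most $C(\eta+\delta^2)P$.

Since $f'$ is Lipschitz, $|\mathbb EY_\mu|\le CN|y_\mu|/\sqrt P$. The proof of (13) also gives $|Y-\mathbb EY|\le C\delta N$. Hence $d$ contributes $O(\delta+\eta/\delta)$ to (22).

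On $D$ we have $\chi^\mu=\operatorname{sign}(Z_\mu+R_\mu)$. Put
$$\Theta_\mu=\frac1{\sqrt S}\begin{cases}Y_\mu\operatorname{sign}Z_\mu,&|Z_\mu|>\sqrt{\delta S},\\-|Y_\mu|,&\text{otherwise.}\end{cases}$$
Then $\chi^\mu Y_\mu/\sqrt S\ge\Theta_\mu$ unless $|R_\mu|>\sqrt{\delta S}$. By (6) there are at most $C\delta P$ such exceptions. Since $\mathbb EY$ vanishes on $D$, Cauchy–Schwarz bounds their effect on (22) by $C\sqrt\delta$.

Insert the term $-y$ into (22), use (20) and add $\Gamma$. The variables $z_i$ and $|x_i|$ cancel. By (18) and (21), replacing $\mathbb E|x_i|$ by $\mathbb E\,m(|x_i|)$ costs $O(\eta/\delta)+o(1)$. We arrive at
$$\Gamma+\mathcal D\Psi\ge X(y)-C\bigl(\sqrt\delta+\eta/\delta\bigr), \tag{23}$$
where
$$X(y)=\frac2P\sum_{\mu\in D}\Theta_\mu-\frac1{\sqrt{PS}}\sum_iw_i\bigl[m(|x_i|)-\mathbb E\,m(|x_i|)\bigr].$$

### E. Counting the unfavorable states

**Lemma 3.** *Let $\kappa$ and $\delta$ be below a suitable absolute constant, and fix $B$. With probability $1-o(1)$, uniformly in $B$, all regular $y$ with odd set $B$ satisfy*
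$$\Gamma(y)\le1,\qquad X(y)\ge0.013.$$

*Proof.* Put $K=P/2$. Let $\vartheta$ denote any quantity that tends to zero, uniformly in regular $y$, when $N\to\infty$ and then $\kappa,\delta\to0$.

There are $e^{\vartheta P}$ integer vectors $v$ with $|v|^2\le\kappa P$. Given $B$ and $v$, only signs on $B$ remain to be chosen. So there are at most $e^{K(\ln2+\vartheta)}$ states.

A centered variable $h$ with bounded sub-Gaussian norm satisfies
$$\ln\mathbb Ee^{\theta h}\le\tfrac12\theta^2\operatorname{Var}h+C|\theta|^3$$
for all $\theta$. Take $\theta_i=\frac12\lambda w_i\sqrt{P/S}$ with $\lambda$ fixed. Then $\sum\theta_i^2=\lambda^2K/2$, and (4) with Cauchy–Schwarz gives $\sum|\theta_i|^3=O(\delta P)$. For independent copies $h_i$ of $h$, it follows that
$$\mathbb E\exp\Bigl(\frac{\lambda K}{\sqrt{PS}}\sum_iw_ih_i\Bigr)\le\exp\Bigl[K\bigl(\tfrac14\lambda^2\operatorname{Var}h+\vartheta\bigr)\Bigr]. \tag{24}$$

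*The bound on $\Gamma$.* Here $\operatorname{Var}(z_i-|x_i|)=2(1-1/\pi)+\vartheta$. Optimizing over $\lambda$ gives
$$\Pr(\Gamma>1)\le\exp\Bigl[-K\Bigl(\frac1{2(1-1/\pi)}-\vartheta\Bigr)\Bigr].$$
The fraction exceeds $0.73>\ln2$, so the union bound succeeds.

*The bound on $X$.* We first impose two typical conditions.

The first concerns $\Omega_\mu=\sum_iw_i\omega_i^\mu/\sqrt S$, which does not depend on $y$. W.h.p., for all the states considered,
$$\sum_{\mu\in D}\bigl(\Omega_\mu^2-\tfrac12\bigr)\ge-\vartheta P. \tag{25}$$
To see this, apply the law of large numbers to $\min(\Omega_\mu^2,\kappa^{-1/2})$ over $\mu\notin B$. The set $D$ omits at most $\kappa P$ of these indices.

The second condition is that $S^{-1}\sum w_i^2|f'(x_i)|$ and $S^{-1}\sum w_i^2f'(x_i)^2$ lie within $\sqrt\delta$ of their means. By Hoeffding's inequality and (4), this fails with probability at most $4e^{-cP/\delta}$ for each $y$. So w.h.p. it holds for all the states.

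Fix $y$ and condition on the table entries outside $D$, assuming the second condition. These entries determine all the $x_i$. The triples $(\Omega_\mu,Z_\mu/\sqrt S,Y_\mu/\sqrt S)$, $\mu\in D$, are then independent and identically distributed.

By (4), (18), (21) and the central limit theorem, their law approaches that of a centered Gaussian triple $(\Omega,\hat Z,\hat Y)$ with
$$\hat Y=\tfrac12(\hat Z+\Omega)+Y_\perp.$$
Here $\Omega$, $\hat Z-\Omega$ and $Y_\perp$ are independent, with variances $\frac12$, $\frac12$ and $\frac12\mathbb Ef'(g)^2-\frac18$.

The variable $\Omega_\mu$ has sub-Gaussian variance proxy $\frac12$, and $|\Theta_\mu|=|Y_\mu|/\sqrt S$ is sub-Gaussian. Therefore $\exp[-\lambda\Theta_\mu+0.99(\Omega_\mu^2-\frac12)]$ is uniformly integrable. For $\lambda>0$, its conditional mean is at most
$$e^{0.005}\;e^{\lambda^2\operatorname{Var}Y_\perp/2}\;\mathbb E\exp\Bigl[-\tfrac\lambda2(\hat Z+\Omega)\operatorname{sign}\hat Z+\Omega^2-\tfrac12\Bigr]+\vartheta.$$
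The term $\Omega^2$ cancels the Gaussian weight of $\Omega$. With $r=\hat Z-\Omega$, the last expectation equals
$$\frac{2e^{-1/2}}\pi\int_0^\infty d\hat Z\int_{-\infty}^\infty dr\;e^{-r^2+\lambda r/2-\lambda\hat Z}=\frac{2\,e^{\lambda^2/16-1/2}}{\lambda\sqrt\pi}.$$

There are $|D|=K(1+\vartheta)$ such factors. We next average over the entries outside $D$, using (24) for the second sum in $X$. By (21),
$$\tfrac12\operatorname{Var}m(|g|)+\operatorname{Var}Y_\perp=\tfrac38-\tfrac1\pi.$$

Apply Markov's inequality to $\exp\bigl[-\lambda KX+0.99\sum_{D}(\Omega_\mu^2-\frac12)\bigr]$ and sum over the states. The probability that some state satisfies both conditions and has $X<0.013$ is at most
$$\Bigl\{\frac4{\lambda\sqrt\pi}\exp\Bigl[\frac{\lambda^2}2\Bigl(\frac12-\frac1\pi\Bigr)-\frac12+0.005+0.013\lambda+\vartheta\Bigr]\Bigr\}^K.$$
Choose $\lambda=(\frac12-\frac1\pi)^{-1/2}<2.35$. The logarithm of the braces is
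$$\tfrac12\ln\Bigl[1-\Bigl(\frac4\pi-1\Bigr)^2\Bigr]+0.005+0.013\lambda+\vartheta<-0.038+0.005+0.031+\vartheta.$$
This is negative when $\kappa$ and $\delta$ are small enough. ∎

### F. Proof of Theorem 1

*(a)* Fix $\kappa$ as in Lemma 3. By Markov's inequality, w.h.p. the conclusion of that lemma holds for all but a fraction $o(1)$ of the sets $B$.

Whatever the players do, $B(t)$ is the set of signals that have occurred an odd number of times. It performs a simple random walk on the hypercube, independent of the tables, and so spends an equal fraction of time at every vertex.

Call a time *good* if $y$ is regular and obeys the bounds of Lemma 3. By (15), the other times have frequency $O(\delta^2)$. At those times we still have $|A|\le CN$ and $|\mathcal D\Psi|\le C/\delta$. Averaging (23) over good times and using $\langle\mathcal D\Psi\rangle=0$ gives
$$0.013-C\sqrt\delta\le\langle\Gamma\,\mathbf 1_{\rm good}\rangle\le1.$$
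Averaging (19) gives
$$V=\frac1\pi-\sqrt{\frac2\pi}\,\delta\,\langle\Gamma\,\mathbf 1_{\rm good}\rangle+O(\delta^2).$$
Since $0.013\sqrt{2/\pi}>0.01$ and $\sqrt{2/\pi}<1$, this proves (8) for a small $\delta_0$. This $\delta_0$ does not depend on the choice of $c_0\le1$.

*(b)* The statements for $q\ge\varepsilon$ follow from (6) and (11). The bound (9) follows from (a) when $\delta\le\delta_0$.

For $\delta>\delta_0$, (11) gives $|A_0|\ge c\delta N$. If $\varepsilon/q$ is below a small absolute constant, then (6) gives $|R|\le|A_0|/2$, and (9) follows.

Otherwise $q\le C\varepsilon$, and Lemma 1 leaves $r\le C\varepsilon N$ leaders. For small $c_0$, (5) and (7) show that the tables they use have least singular value at least $\sqrt P/2$. The vector $A$ is a combination of these tables whose coefficients, the group sizes, sum to $N$. Hence $|A|^2\ge PN^2/(4r)$, and $V\ge c\alpha/\varepsilon$. Since $\varepsilon\le\alpha$, this implies (9). ∎

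### G. Social tension

For $b>0$, the tension $d_b$ of [7] equals $(N\tau_b)^{1/b}$, where
$$\tau_b=\frac1N\sum_{j<N}\Bigl|\frac{W_j-W_{j+1}}{\overline W}\Bigr|^b$$
and $\overline W$ is the mean wealth. The next result does not require (5).

**Theorem 2.** *For all $\alpha>0$, $p<1$ and $\varepsilon\le\frac12$, the long-time tension is*
$$\tau_b=\varepsilon^b\,p\,\Bigl[(2+2^b)(1-p)+O\bigl(\varepsilon^{\min(b,1)}(1-p)+\varepsilon\bigr)\Bigr], \tag{26}$$
*with an implied constant depending only on $b$.*

*Proof.* By Lemma 1 the variables $l_j$ eventually stop changing. They then differ from $\tilde l_j$ at no more than $(16\varepsilon p+o(1))N$ sites. Let $I_j$ be the income of player $j$ on a win in this final configuration.

A player who follows the table $a$ wins with conditional probability $\frac12-a\cdot\chi/(2P)$. W.h.p. every block has length $O(\ln N)$. By (7), the squared deviations of these probabilities from $\frac12$ sum over all players to $O(\ln N)$, at every time. So at long times $W_j/t$ equals $I_j/2$, up to errors whose mean square over $j$ is $o(1)$.

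Equation (2) gives $I_j=1+\varepsilon(l_{j+1}-l_j)+O(\varepsilon^2)$. The mean income is thus $1+O(\varepsilon^2)$, and
$$I_{j+1}-I_j=\varepsilon(l_j-2l_{j+1}+l_{j+2})+O(\varepsilon^2).$$
For the independent labels $\tilde l$, the bracket has modulus $1$ with probability $2pq$ and modulus $2$ with probability $pq$. This gives the main term of (26), with relative error $O(\varepsilon)$. Replacing $\tilde l$ by $l$ costs $O(\varepsilon^{b+1}p)$.

The bracket vanishes only for the patterns $000$ and $111$. For the first, the two incomes are equal. For the second, their difference is $J_r-J_{r-1}\le\varepsilon^{r-1}$ with $r\ge3$. These terms contribute $O(\varepsilon^{2b})$ for each group with followers, and such groups have density $O(pq+\varepsilon p)$. ∎

To leading order, the tension is a parabola in $p$ whose height grows with the fee. This agrees qualitatively with the maximum found in [7,8]. The tension vanishes at $p=0$, so in this model its nonzero value there is a finite-size effect.

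Combining the two theorems makes the conflict of interests quantitative. Let $\alpha$ be small and the fee small but positive. At the optimum, $\tau_b$ is of order $\varepsilon^b\alpha$. More imitation reduces it, but throughout the range $\varepsilon\ll1-p\lesssim\alpha$,
$$\tau_b\,V\asymp\varepsilon^b\alpha, \tag{27}$$
where $\asymp$ means equality up to constant factors. In this range, lowering the tension by a large factor raises the fluctuations by a comparable factor.

## IV. Conclusions

We proved that the deeply crowded Minority Game with random information and a small fee has an optimal level of imitation, at which the number of leaders is of order $2^M$. With many more leaders than this, $P\sigma^2/N^2$ lies below $1/\pi$ by an amount of order $\sqrt{\alpha(1+p)/(1-p)}$. With many fewer, the fluctuations exceed those of the game without imitation. The best gain is a constant factor, so imitation alleviates crowding but cannot remove it. The tension is given by (26), and its conflict with efficiency by (27).

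The constants in our bounds are not optimized. We have not shown that the optimum is unique within the window (10), or determined its exact position there. True histories and fees that violate (5) are not covered. In particular, the simulations of [7] used true histories and $\varepsilon=0.05$, comparable to their values of $\alpha$, so the comparison with them is only qualitative.

## References

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] R. Savit, R. Manuca, and R. Riolo, Phys. Rev. Lett. **82**, 2203 (1999).

[3] D. Challet, M. Marsili, and R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000).

[4] M. Hart, P. Jefferies, N. F. Johnson, and P. M. Hui, *Crowd-anticrowd theory of the Minority Game*, cond-mat/0005152.

[5] J. A. F. Heimel and A. C. C. Coolen, *Generating functional analysis of the dynamics of the batch minority game with random external information*, cond-mat/0012045.

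[6] P. Papadopoulos and A. C. C. Coolen, *Theory of agent-based market models with controlled levels of greed and anxiety*, arXiv:0908.0809.

[7] F. Slanina, *Social organization in the Minority Game model*, cond-mat/0006098; Physica A **286**, 367 (2000).

[8] F. Slanina, *Harms and benefits from social imitation*, cond-mat/0107236; Physica A **299**, 334 (2001).

[9] M. Anghel, Z. Toroczkai, K. E. Bassler, and G. Korniss, Phys. Rev. Lett. **92**, 058701 (2004).

[10] H. Lavička and F. Slanina, Eur. Phys. J. B **56**, 53 (2007).

[11] D. Challet, A. Chessa, M. Marsili, and Y.-C. Zhang, Quantitative Finance **1**, 168 (2001).

[12] M. Pištěk and F. Slanina, *Diversity of scales makes an advantage: the case of the Minority Game*, arXiv:1401.4331.

[13] A. Cavagna, Phys. Rev. E **59**, R3783 (1999).

[14] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).
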